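\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\AAA}{{\mathbb A}}
\newcommand{\Tadd}{T_{\mathrm{add}}}
\newcommand{\Tmult}{T_{\mathrm{mult}}}
\newcommand{\Ladd}{L_{\mathrm{add}}}
\newcommand{\Lmult}{L_{\mathrm{mult}}}
\newcommand{\Lcomm}{L_{\mathrm{comm}}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Deciding real inequalities without distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For a subfield $F$ of the reals, let $T[F]$ be the union of the
  additive and multiplicative theories of the ordered real line, each
  with symbols for multiplication by elements of $F$. Avigad and
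  Friedman proved that the universal fragment of $T[F]$ is decidable
  when $F$ is sufficiently computable, as $\QQ$ is, and that the full
  theory is undecidable.

  We give short proofs of both results. For the first, one convergent
  sequence and one application of Tarski's transfer principle show
  that every unprovable universal sentence has a finite certificate of
  unprovability. For the second, we write down a model in which the
  positive integers are definable. This also lowers the quantifier
  prefix of the undecidable fragment from
  $\forall\forall\forall\exists^*$ to $\forall\exists^*$.
\end{abstract}

\maketitle


\section{Introduction}
\label{introduction:section}

Many inequalities between real-valued expressions can be verified by
reasoning about sums and about products separately, passing only
simple comparisons from one side to the other. To see that
\[
0 < x < y \rightarrow x (1 + x) < y (1 + y),
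\]
for instance, one uses additive reasoning to get $0 < 1 + x < 1 + y$,
and multiplicative reasoning to finish. Nothing has to be multiplied
out.

Avigad and Friedman \cite{af} introduced theories $T[F]$ that capture
inferences of this kind, where $F$ is the field of coefficients
allowed in the comparisons. Their main theorem says that the universal
fragment of $T[F]$ is decidable for every sufficiently computable $F$.
It does not follow from Tarski's decision procedure \cite{tarski},
because $T[F]$ fails to prove some true sentences. Nor does it follow
from the Nelson-Oppen method \cite{nelson:oppen}, because the two
theories being combined share infinitely many function symbols. Their
framework was later used in the heuristic prover of Avigad, Lewis, and
Roux \cite{alr}, but we know of no other proof of the theorem.

The proof in \cite[Sections 6 and 7]{af} has three stages. First,
interpolation turns provability into a question about complete types
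in the shared language. Next, these types are classified, extended to
types with arbitrary real coefficients, and approximated by formulas.
This leaves the problem of deciding whether a semialgebraic set has a
point with no coordinate in $F$. Finally, that problem is solved by an
elimination theorem for quantifiers of the form $\exists x \notin F$.
The latter is proved by induction on the number of quantifiers, using
effective, uniform decompositions of semialgebraic functions into
monotone pieces, together with a choice of transcendental elements.

Our proof keeps the use of interpolation, and needs neither the
classification of types nor the elimination theorem. A sentence is
provable exactly when two bounded semialgebraic sets can be told apart
by comparing coordinates with finitely many elements of $F$. When they
cannot, the failures accumulate at a point $p$. The key observation is
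that \emph{the coordinates of $p$ that are transcendental over $F$ can
be treated as though they were in $F$}. So a certificate of
unprovability only has to list the coordinates of $p$ that are
algebraic over $F$ and lie outside it. We can then search for an
interpolant and a certificate at the same time.

Several ingredients are borrowed. The separation of terms is that of
Nelson and Oppen. Interpolation, the focus on ratios of variables, and
the use of shrinking neighborhoods all come from \cite{af}. The nearest
relative of our transfer step is the proof, in \cite[Section 4]{af},
that real coefficients are conservative over algebraic ones. Running
two complementary searches is a standard device, which Acquistapace,
Andradas, and Broglia \cite{aab} have applied to the separation of
semialgebraic sets by polynomials. What we add is the criterion of
Lemma~\ref{obstruction:lemma}, and the explicit model of
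Section~\ref{undecidability:section}.

Section~\ref{theories:section} fixes definitions and states the two
classical theorems we rely on. Sections~\ref{provability:section}
and~\ref{decidability:section} contain the whole proof of the
decidability theorem. The next two sections are supplements. In
Section~\ref{hypothesis:section}, we show how the computability
hypothesis must be understood when $F$ has transcendental elements. In
Section~\ref{undecidability:section}, we prove undecidability.
Section~\ref{conclusions:section} has some closing remarks.


\section{The theories $T[F]$}
\label{theories:section}

Fix a subfield $F$ of $\RR$. The language $\Lcomm$ has equality, the
symbols $0$, $1$, $<$, and a unary function symbol $f_a$ for each
$a \in F$, interpreted as $x \mapsto ax$. Adding $+$ and $-$ gives
$\Ladd$. Adding $\times$ and $\div$ instead gives $\Lmult$, with the
convention $x \div 0 = 0$. Let $\Tadd[F]$ and $\Tmult[F]$ be the sets
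of all sentences of $\Ladd$ and $\Lmult$, respectively, that are true
in $\RR$, and put
\[
T[F] = \Tadd[F] \cup \Tmult[F].
\]
The \emph{coefficients} of a formula are the elements $a$ such that
$f_a$ occurs in it.

We call $F$ \emph{computable} if its elements are coded by natural
numbers in such a way that the field operations, equality, and the
ordering are computable. Let $\Fbar$ be the field of real numbers
algebraic over $F$. It is real closed, and each of its elements has a
name of the form ``the $i$th real root of $P$,'' with $P$ a nonzero
polynomial over $F$. We write $\AAA$ for $\overline{\QQ}$.

\begin{definition}
\label{computable:def}
  $F$ is \emph{sufficiently computable} if it is computable and there
  is an algorithm that decides, from a name for an element of $\Fbar$,
  whether that element is in $F$.
\end{definition}

For example, $\QQ$ is sufficiently computable by the rational root
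test, and $\AAA$ is so trivially. We compare this definition with the
wording of \cite{af} in Section~\ref{hypothesis:section}.

We use Craig's interpolation theorem in the following form (see
\cite[Section 2.2]{chang:keisler}). If $\Sigma_1$ and $\Sigma_2$ are
sets of sentences whose union is inconsistent, there is a sentence
$\theta$ in their common language such that $\Sigma_1 \vdash \theta$
and $\Sigma_2 \vdash \lnot\theta$.

We also use Tarski's theorem that the theory of real closed ordered
fields has effective quantifier elimination \cite{tarski}. It implies
that every extension of real closed fields is elementary, and it has
the following consequences, in which formulas are in the language of
ordered fields.
\begin{itemize}
\item \emph{Transfer.} If $E$ is a real closed subfield of $\RR$, every
  nonempty subset of $\RR^m$ definable with parameters from $E$ has a
  point in $E^m$.
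\item \emph{Decidability.} If $F$ is computable, one can decide the
  truth in $\RR$ of sentences with parameters from $F$. The same goes
  for parameters from $\Fbar$, since their names are definitions
  over~$F$.
\end{itemize}


\section{Provability and separation}
\label{provability:section}

In this section, we restate the provability of a universal sentence as
a geometric condition. We begin by describing what can be said in the
common language.

\begin{lemma}
\label{common:lemma}
  On the hyperplane $x_0 = 1$ in $\RR^{n+1}$, every formula
  $\theta(x_0,\ldots,x_n)$ of $\Lcomm$ is equivalent to a boolean
  combination of conditions $a x_i < b x_j$, with $a, b \in F$.
\end{lemma}

\begin{proof}
  Every term equals an $F$-multiple of a variable or of $1$, so the
  claim is clear for quantifier-free formulas. A negated atomic
  formula is equivalent to a disjunction of atomic ones. Hence it is
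  enough to eliminate $\exists z$ from a conjunction of atomic
  formulas. Each conjunct either does not depend on $z$, or can be
  rewritten as $z = s$, $s < z$, or $z < s$, for a term $s$ without
  $z$. If there is an equation $z = s$, substitute $s$ for $z$.
  Otherwise, assert that every lower bound on $z$ is less than every
  upper bound.
\end{proof}

\begin{definition}
  A real number $a$ \emph{separates} the real numbers $u$ and $v$ if
  $u - a$ and $v - a$ have different signs, where $0$ counts as a sign
  of its own. A set $G \subseteq \RR$ separates the points
  $u, v \in \RR^m$ if some $a \in G$ separates $u_k$ and $v_k$ for
  some $k$. It separates the sets $X, Y \subseteq \RR^m$ if it
  separates $u$ and $v$ for all $u \in X$ and $v \in Y$.
\end{definition}

\begin{proposition}
\label{separation:prop}
  Given a universal sentence $\ph$ in the language of $T[F]$, one can
  write down definitions of sets $X, Y \subseteq [-1,1]^m$, in the
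  language of ordered fields with the coefficients of $\ph$ as
  parameters, such that $T[F] \vdash \ph$ if and only if some finite
  subset of $F$ separates $X$ and $Y$.
\end{proposition}

\begin{proof}
  Name each subterm of $\ph$ by a variable, using defining equations
  that contain one function or constant symbol each. Let $\mu$ be the
  conjunction of the equations that contain $\times$ or $\div$. Let
  $\alpha$ be the conjunction of the other equations and the negated
  matrix of $\ph$, with terms replaced by their names. Add the
  conjunct $x_0 = 1$ to both, where $x_0$ is new. Then $\alpha$ is in
  $\Ladd$, $\mu$ is in $\Lmult$, and $\lnot\ph$ is logically
  equivalent to $\exists x_0, \ldots, x_n \, (\alpha \land \mu)$. Let
  $A$ and $M$ be the subsets of $\RR^{n+1}$ defined by $\alpha$
  and~$\mu$.

  By interpolation, with the variables treated as constants,
  $T[F] \vdash \ph$ if and only if there is a formula $\theta$ of
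  $\Lcomm$ such that $\Tadd[F] \vdash \alpha \to \theta$ and
  $\Tmult[F] \vdash \mu \to \lnot\theta$. These two theories consist
  of the true sentences of their languages, so the condition says
  that
  \begin{equation}
  \label{interpolant:eq}
  \text{some formula $\theta$ of $\Lcomm$ is true on $A$ and false on
  $M$.}
  \end{equation}

  For $x \in \RR^{n+1}$ and $0 \le i, j \le n$, put
  \[
  r_{ij}(x) = x_i \div \max(|x_i|, |x_j|).
  \]
  These are the coordinates of a point $r(x) \in [-1,1]^m$, where
  $m = (n+1)^2$. Let $X = r(A)$ and $Y = r(M)$.

  Suppose a finite $G \subseteq F$ separates $X$ and $Y$. Partition
  $\RR^{n+1}$ according to the signs of all the $r_{ij}(x) - a$ with
  $a \in G$. There are finitely many classes, and none meets both $A$
  and $M$. Each is definable in $\Lcomm$: unless $x_i = x_j = 0$,
  comparing $r_{ij}(x)$ with $a$ amounts to comparing $x_i$ with $a$
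  times the largest of $\pm x_i, \pm x_j$. The union of the classes
  that meet $A$ gives (\ref{interpolant:eq}).

  Conversely, take $\theta$ as in (\ref{interpolant:eq}), in the form
  given by Lemma~\ref{common:lemma}. Let $G$ consist of $0$, $\pm 1$,
  and, for each condition $a x_i < b x_j$ in $\theta$, those of
  $\pm a/b$ and $\pm b/a$ whose denominators are nonzero. Suppose $G$
  does not separate $r(x)$ and $r(y)$. The condition $a x_i < b x_j$
  is equivalent to $a\, r_{ij}(x) < b\, r_{ji}(x)$. One of $r_{ij}$
  and $r_{ji}$ takes a value in $\{0, \pm 1\}$ at $x$, and so takes
  the same value at $y$. Once we substitute that value, the condition
  is either constant or a comparison of the other coordinate with an
  element of $G$. Thus $x$ and $y$ satisfy the same conditions in
  $\theta$, and we cannot have both $x \in A$ and $y \in M$. So $G$
  separates $X$ and $Y$.
\end{proof}


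\section{Decidability}
\label{decidability:section}

We now look for a finite reason why no finite subset of $F$ separates
$X$ and $Y$. Distances in $\RR^m$ are measured in the maximum norm.

\begin{definition}
  Let $X, Y \subseteq \RR^m$ and $J \subseteq \{1, \ldots, m\}$. A
  point $p \in \RR^m$ is a \emph{$J$-obstruction} if, for every
  $\varepsilon > 0$, there are $u \in X$ and $v \in Y$ within
  $\varepsilon$ of $p$ such that, for all $k \notin J$, the number
  $p_k$ does not separate $u_k$ and $v_k$.
\end{definition}

The set $J$ marks the coordinates in which we are not allowed to cut
at $p_k$. For example, let $c = 1/\sqrt{2}$, $X = [0,c)$, and
$Y = (c,1]$. No finite set of rationals separates $X$ and $Y$, although
$\{c\}$ does. Correspondingly, $c$ is a $\{1\}$-obstruction, and there
is no $\emptyset$-obstruction.

\begin{lemma}
\label{obstruction:lemma}
  Let $F$ be countable, let $E$ be a real closed subfield of $\RR$,
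  and let $X, Y \subseteq [-1,1]^m$ be definable with parameters from
  $E$. The following are equivalent:
  \begin{enumerate}
  \item No finite subset of $F$ separates $X$ and $Y$.
  \item For some $J$, there is a $J$-obstruction $p$ such that
    $p_k \in E \setminus F$ for all $k \in J$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume 2, and let $G \subseteq F$ be finite. Choose $\varepsilon > 0$
  smaller than every nonzero distance $|a - p_k|$ with $a \in G$, and
  take the corresponding $u$ and $v$. Let $a \in G$. If $a \ne p_k$,
  then $a$ does not separate $u_k$ and $v_k$, by the choice of
  $\varepsilon$. If $a = p_k$, then $p_k \in F$, so $k \notin J$, and
  again $a$ does not separate them. This proves 1.

  Assume 1. Enumerate $F$, and choose $u^n \in X$ and $v^n \in Y$ that
  are not separated by its first $n$ elements. Pass to a subsequence
  along which both $u^n$ and $v^n$ converge. Each element of $F$
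  separates $u^n_k$ and $v^n_k$ for only finitely many $n$. Since $F$
  is dense in $\RR$, the two sequences therefore have the same limit,
  $p$. Put
  \[
  J = \{ k \mid p_k \in E \setminus F \}.
  \]
  Observe that
  \begin{equation}
  \label{eventually:eq}
  \text{if $k \notin J$ and $b \in E$, then $b$ does not separate
  $u^n_k$ and $v^n_k$ for large $n$.}
  \end{equation}
  For $b \in F$ we know this already. For $b \in E \setminus F$ we
  have $b \ne p_k$, and it follows from convergence.

  Given $\varepsilon > 0$, let $U$ be an open box with rational
  vertices that contains $p$ and lies within $\varepsilon$ of it. Let
  $B$ be the set of $b \in \RR^m$ with the following property:
  \begin{quote}
    there are $u \in X \cap U$ and $v \in Y \cap U$ such that, for all
    $k \notin J$, the number $b_k$ does not separate $u_k$ and $v_k$.
  \end{quote}
  By (\ref{eventually:eq}), $B$ includes $E^m$. But $B$ is definable
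  with parameters from $E$, so transfer, applied to its complement,
  gives $B = \RR^m$. In particular, $p \in B$. As $\varepsilon$ was
  arbitrary, $p$ is a $J$-obstruction.
\end{proof}

\begin{theorem}[Avigad and Friedman]
\label{main:thm}
  If $F$ is a sufficiently computable subfield of $\RR$, the universal
  fragment of $T[F]$ is decidable. In particular, this holds for
  $F = \QQ$ and $F = \AAA$.
\end{theorem}

\begin{proof}
  Given $\ph$, form $X$ and $Y$ as in
  Proposition~\ref{separation:prop}. Search simultaneously for
  \begin{enumerate}
  \item[(a)] a finite $G \subseteq F$ that separates $X$ and $Y$; and
  \item[(b)] a set $J \subseteq \{1,\ldots,m\}$ and numbers
    $c_k \in \Fbar \setminus F$, for $k \in J$, such that some
    $J$-obstruction $p$ satisfies $p_k = c_k$ for all $k \in J$.
  \end{enumerate}
  The hypothesis on $F$ lets us list the candidates for both searches.
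  The condition on any one candidate is a first-order sentence about
  $\RR$ with parameters from $\Fbar$, so it can be decided. By
  Lemma~\ref{obstruction:lemma} with $E = \Fbar$, exactly one of the
  searches succeeds. By Proposition~\ref{separation:prop},
  $T[F] \vdash \ph$ if and only if it is the first.
\end{proof}


\section{Transcendental coefficients}
\label{hypothesis:section}

The definition of ``sufficiently computable'' in \cite{af} asks for a
test of membership in $F$ for real algebraic numbers given by
definitions. It does not say whether the definitions may have
parameters from $F$. Definition~\ref{computable:def} allows them. When
$F \subseteq \AAA$ this makes no difference, since one can search for
an equivalent definition without parameters.

For general computable $F$, a test without parameters suffices to
decide all universal sentences with algebraic coefficients: take
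$E = \AAA$ in the proof of Theorem~\ref{main:thm}. We now show that it
does not suffice for arbitrary coefficients, so that nothing has been
lost in our statement of the theorem.

\begin{proposition}
  There is a computable $F$ such that $F \cap \AAA = \QQ$ and the
  universal fragment of $T[F]$ is undecidable.
\end{proposition}

\begin{proof}
  For the moment let $F$ be arbitrary. Let $a \in F$ be positive, put
  $c = \sqrt{a}$, and write $a$ for the term $f_a(1)$. We claim that
  $T[F]$ proves
  \[
  \forall x \, \big( 0 < x \land x \times x = a \rightarrow
  x \times (1 + x) = x + a \big)
  \]
  if and only if $c \in F$. If $c \in F$, then $\Tmult[F]$ derives
  $x = f_c(1)$ from the antecedent, and $T[F]$ evaluates both sides of
  the conclusion to $f_{c+a}(1)$. Suppose $c \notin F$, and express
  the negation of the sentence using
  \begin{align*}
  \alpha &\equiv x_0 = 1 \land x_2 = 1 + x_1 \land x_3 \ne x_1 + a, \\
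  \mu &\equiv x_0 = 1 \land 0 < x_1 \land x_1 \times x_1 = a \land
  x_3 = x_1 \times x_2.
  \end{align*}
  The point $y = (1, c, 1 + c, c + a)$ satisfies $\mu$, and any change
  in its last coordinate gives a point satisfying $\alpha$. The ratios
  of that coordinate to the others are $c + a$, $1 + c$, and $c$, none
  of which is in $F$. By Lemma~\ref{common:lemma}, a small enough
  change does not affect the truth of a given formula of $\Lcomm$. So
  (\ref{interpolant:eq}) fails, and the claim follows.

  Now let $s_i = \exp(\sqrt{q_i})$, where $q_i$ is the $i$th prime.
  The Lindemann-Weierstrass theorem \cite[Chapter 1]{baker} says that
  $\QQ$-linearly independent algebraic numbers have algebraically
  independent exponentials. So the $s_i$ are algebraically
  independent. The field $\QQ(s_1, s_2, \ldots)$ is computable, since
  equality can be tested formally and strict inequalities numerically,
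  and it meets $\AAA$ in $\QQ$.

  Let $H$ be an undecidable r.e.\ set, and let $F$ be generated by all
  the $s_i^2$ together with the $s_i$ for $i \in H$. Enumerating this
  subfield without repetitions makes it a computable field, in which a
  code for $s_i^2$ can be found from $i$. We have $s_i \in F$ if and
  only if $i \in H$. So the claim, with $a = s_i^2$, reduces $H$ to
  the universal fragment of $T[F]$.
\end{proof}


\section{$\forall\exists^*$ consequences of $T[F]$}
\label{undecidability:section}

In this section, $F$ is any subfield of $\RR$. Two ideas are taken from
\cite[Sections 9--11]{af}: one obtains models of $T[F]$ by conjugating
multiplication with an increasing bijection that commutes with
scalars, and one singles out the integers by an instance of
distributivity. There, the bijection is built by a back-and-forth
construction in a suitably saturated field. Here we give it by a
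formula.

Let $N(w,x)$ be
\[
1 \le x \;\land\; x \times x < w \;\land\;
(w \times w) \times (w + x) =
(w \times w) \times w + (w \times w) \times x.
\]

\begin{lemma}
\label{model:lemma}
  There is a model $\mathcal M$ of $T[F]$ that extends $\RR$ and has
  an element $t$ such that $N(t,x)$ defines the set of positive
  integers.
\end{lemma}

\begin{proof}
  Let $K$ be a real closed field properly extending $\RR$, and let
  $t \in K$ exceed every real number. Call an element of $K$
  \emph{finite} if it lies between two integers. Let $I$ be the set of
  $x \in K$ such that $|x| < t/n$ for every positive integer $n$. This
  is a convex $\RR$-subspace of $K$ that contains $\RR$ and
  $\sqrt{t}$.

  Define $g \colon I \to I$ by
  \[
  g(x) =
  \begin{cases}
  x + \frac{1}{2}(\text{distance from $x$ to the nearest integer}) &
  \text{if $x$ is finite,} \\
  x + 1 & \text{otherwise.}
  \end{cases}
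  \]
  Between consecutive integers, $g$ is piecewise linear with slopes
  $3/2$ and $1/2$. On every other coset of the convex group of finite
  elements, it is a translation. So $g$ is an increasing bijection of
  $I$, whose fixed points are exactly the integers.

  The sets $a(t + I) = at + I$, for nonzero real $a$, are convex and
  pairwise disjoint. Define $h \colon K \to K$ on these sets by
  \[
  h(a(t + x)) = a(t + g(x)) \qquad (x \in I),
  \]
  and let $h$ be the identity elsewhere. On each of these sets $h$ is
  an increasing bijection, and so it is an increasing bijection of
  $K$. It commutes with multiplication by reals. It fixes $t$, every
  element of $I$, and every element that is at least $t^2$.

  Let $\mathcal M$ have universe $K$, with the symbols of $\Ladd$
  interpreted as in $K$. Interpret $z \times z'$ as
  $h^{-1}(h(z) h(z'))$, and $z \div z'$ as $h^{-1}(h(z) \div h(z'))$.
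  Then $h$ is an $\Lmult$-isomorphism from $\mathcal M$ to $K$. Since
  $K$ is an elementary extension of $\RR$, $\mathcal M$ satisfies both
  $\Tadd[F]$ and $\Tmult[F]$. Its operations on $\RR$ are the usual
  ones, because $h$ fixes $\RR$ pointwise.

  It remains to evaluate $N(t,x)$, computing in $K$. The first two
  conjuncts say that $1 \le h(x)$ and $h(x)^2 < t$, that is,
  $1 \le x < \sqrt{t}$. For such $x$, we have $h(x) = x$ and
  $h(t + x) = t + g(x)$. The elements $t^2$, $t^2(t + g(x))$, $t^3$,
  and $t^2 x$ are all fixed by $h$. So the last conjunct says that
  \[
  t^2 (t + g(x)) = t^3 + t^2 x,
  \]
  which holds if and only if $g(x) = x$.
\end{proof}

\begin{theorem}
  The set of $\forall\exists^*$ consequences of $T[F]$ in the symbols
  $0, 1, +, \times, <$ is undecidable. If $F$ is computable, it is
  complete r.e.
\end{theorem}

\begin{proof}
  By the Davis-Putnam-Robinson-Matiyasevich theorem
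  \cite{matiyasevich}, the set of equations $P(\vec y) = Q(\vec y)$
  that have a solution in positive integers is complete r.e., where
  $P$ and $Q$ are terms in $0, 1, +, \times$. Given such an equation,
  let $\sigma$ be the sentence
  \begin{multline*}
  \forall w \, \Big( N(w,1) \land
  \forall x \, \big(N(w,x) \to N(w,x+1)\big) \rightarrow \\
  \exists \vec y \, \big( {\textstyle\bigwedge_i} N(w,y_i) \land
  P(\vec y) = Q(\vec y) \big) \Big).
  \end{multline*}
  Its prenex form is $\forall\exists^*$.

  In any model of $T[F]$, the elements $f_n(1)$ add and multiply as
  the natural numbers do, since each instance of this fact belongs to
  $\Tadd[F]$ or $\Tmult[F]$. If $w$ satisfies the antecedent of
  $\sigma$, then $N(w, f_n(1))$ holds for all $n \ge 1$. So if the
  equation has a solution, $T[F] \vdash \sigma$. Conversely, if
  $T[F] \vdash \sigma$, taking $w = t$ in the model of
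  Lemma~\ref{model:lemma} yields a solution.

  Finally, if $F$ is computable, then $\Tadd[F]$ and $\Tmult[F]$ are
  decidable by Tarski's theorem, so the consequences of their union
  are r.e.
\end{proof}

The universal quantifier cannot be dropped for all $F$. A true
existential sentence with algebraic coefficients has algebraic
witnesses, by transfer, and the elements $f_a(1)$ form a copy of
$\AAA$ in every model of $T[\AAA]$. So the existential consequences of
$T[\AAA]$ are just the true existential sentences, and they are
decidable. For $F = \QQ$, on the other hand, Avigad and Friedman reduce
Hilbert's tenth problem over the rationals to the existential
consequences \cite[Section 10]{af}, and a negative solution to that
problem has recently been announced \cite{openai}. We have used neither
result.


\section{Conclusions}
\label{conclusions:section}

The decidability of the universal fragment of $T[F]$ needs only
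interpolation, the compactness of a cube, and Tarski's theorem. The
procedure also justifies its answers: it returns either a finite set of
constants from which an interpolant can be built, or finitely many
numbers algebraic over $F$ that locate an obstruction.

It is still impractical. Since it consists of two unbounded searches,
our argument gives no estimate of its running time. Nor does it recover
the elimination theorem of \cite{af} for quantifiers $\exists x \notin
F$, which has an interest of its own. It would be worth determining the
complexity of the universal fragment of $T[\QQ]$, and seeing whether a
heuristic prover can use obstructions to recognize that a goal is out
of its reach.


\begin{thebibliography}{9}

\bibitem{aab}
F.~Acquistapace, C.~Andradas, and F.~Broglia.
Separation of semialgebraic sets.
\emph{Journal of the American Mathematical Society}, 12:703--728, 1999.

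\bibitem{af}
J.~Avigad and H.~Friedman.
Combining decision procedures for the reals.
\emph{Logical Methods in Computer Science}, 2(4:4):1--42, 2006.

\bibitem{alr}
J.~Avigad, R.~Y. Lewis, and C.~Roux.
A heuristic prover for real inequalities.
\emph{Journal of Automated Reasoning}, 56:367--386, 2016.

\bibitem{baker}
A.~Baker.
\emph{Transcendental Number Theory}.
Cambridge University Press, 1975.

\bibitem{chang:keisler}
C.~C. Chang and H.~J. Keisler.
\emph{Model Theory}, third edition.
North-Holland, 1990.

\bibitem{matiyasevich}
Yu.~V. Matiyasevich.
\emph{Hilbert's Tenth Problem}.
MIT Press, 1993.

\bibitem{nelson:oppen}
G.~Nelson and D.~C. Oppen.
Simplification by cooperating decision procedures.
\emph{ACM Transactions on Programming Languages and Systems},
1:245--257, 1979.

\bibitem{openai}
OpenAI.
Hilbert's tenth problem over the rational numbers.
Preprint, \url{https://github.com/openai/math}, September 2026.

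\bibitem{tarski}
A.~Tarski.
\emph{A Decision Method for Elementary Algebra and Geometry}, second
edition.
University of California Press, 1951.

\end{thebibliography}

\end{document}
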